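\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\header}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\e}{\varepsilon}
\newcommand{\alg}{\emph{DegreeSplit}}

\title{Estimating Single-Node PageRank with Near-Optimal\\ Dependence on the Error and the Teleport Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of estimating the PageRank of a target node $t$ within relative error $c$, in an undirected graph with $n$ nodes, $m$ edges and teleport probability $\alpha$. For constant $\alpha$ and $c$, the cost is known to be $\Theta(\min\{d_t,\sqrt m\})$. For general parameters, the best analysis of sampling from $t$ gives $O(\sqrt m/(\alpha c^2))$ for a worst-case target.

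We give a faster algorithm, \alg, and a matching lower bound. For a worst-case target, the query complexity is
\[
\min\Big\{n,\frac{\sqrt m}{c}\Big\}+\min\Big\{m,\ \frac{\sqrt n}{\alpha c^2},\ \Big(\frac{n}{\alpha c^2}\Big)^{2/3}\Big\}.
\]
We also determine how the complexity falls when the degree of the target is bounded. The results cover all $\alpha,c\in(0,1/2]$. They are tight up to constant factors, except for a factor $O(\log^2 n)$ on the last term when $\alpha=o(1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The PageRank of a node~\cite{page} is the probability that a random walk ends there, when the walk starts at a uniform node and stops with probability $\alpha$ at each step. Often only one score is needed, and one would like to estimate it without reading the whole graph.

\header{Single-Node PageRank on Undirected Graphs.}
Wang and Wei~\cite{setpush} showed that their SetPush algorithm estimates the score of $t$ within constant relative error in $\tilde O(\min\{d_t,\sqrt m\})$ time. They asked whether this is optimal. Wang~\cite{backmc} removed the logarithmic factor and proved a matching lower bound. Bertram and Jensen~\cite{bj} settled several stronger query models. These tight results treat $\alpha$ and the relative error $c$ as constants.

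The two parameters matter: the explicit bound for SetPush contains the factor $1/(\alpha^3c^2)$. Kwok, Wei and Yang~\cite{kwy} reduced the worst-case cost to $O(\sqrt m/(\alpha c^2))$. To our knowledge, the optimal dependence on $\alpha$ and $c$ has remained open.

\header{Limitations of Existing Methods.}
\begin{itemize}[leftmargin=*]
\item \underline{Backward sampling} runs walks from $t$. Most of their steps may be spent on nodes of large degree, which add little to the estimate.
\item \underline{Local push} has no variance, but it reads the whole adjacency list of every node that it processes.
\item \underline{The bidirectional method} finishes a local push with walks from uniform sources. It is analyzed through the largest residue, which can be far larger than the effect of that residue on a walk.
\end{itemize}

\subsection{Our Contributions}

We consider simple graphs with $n$ nodes and at most $m$ edges, and targets of degree $d_t\le d$. Put
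\[
Q=\frac1{\alpha c^2},\qquad R=\frac d\alpha,
\]
and define
\begin{equation}\label{eq:T}
\begin{aligned}
T_1&=\min\{d,\ \sqrt m/c\},\\
T_2&=\min\big\{m,\ \ Q\sqrt n,\ \ (nQ)^{2/3},\ \ QR,\ \ (nQR)^{1/2},\ \ (n^2QR^2)^{1/3}\big\}.
\end{aligned}
\end{equation}
For $d=n$ the three terms containing $R$ are redundant, and $T_1+T_2$ is the expression in the abstract.

\begin{itemize}[leftmargin=*]
\item \textbf{Improved Upper Bounds.} We show that $O(T_1+T_2)$ queries suffice (Theorem~\ref{thm:upper}), with an extra factor of at most $\log^2n$ on the term $(nQ)^{2/3}$ when $\alpha=o(1)$. In particular,
\[
O\Big(\frac{\sqrt m}{c}+\frac{\sqrt n}{\alpha c^2}\Big)
\]
time always suffices, in place of $O(\sqrt m/(\alpha c^2))$. On dense graphs, $O(n)$ time suffices whenever $\alpha c^2\ge n^{-1/2}$. Table~\ref{tbl:comparison} gives a comparison.

\item \textbf{Matching Lower Bounds.} Every algorithm needs $\Omega(T_1+T_2)$ queries (Theorem~\ref{thm:lower}). One consequence is that, when $m=O(n)$, the better of backward sampling and reading the graph is already optimal for all $\alpha$ and $c$.

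\item \textbf{An Analysis by Potentials.} We bound the variance of forward sampling by the \emph{potential} that the residue generates. In a simple graph this potential is automatically small at nodes of large degree, so the backward phase can stop at such nodes, however far they are from $t$.
\end{itemize}

\begin{table}[t]
\centering\small
\caption{Query bounds. The last two columns take $m=\Theta(n^2)$ and $d=n$, with the other one of $\alpha,c$ constant. The bounds of~\cite{backmc,kwy} gain a factor $1/d_{\min}$ on graphs of large minimum degree; we do not restrict $d_{\min}$.}\label{tbl:comparison}
\begin{tabular}{llcc}
\toprule
Method & Bound & $c=n^{-1/4}$ & $\alpha=n^{-1/2}$\\
\midrule
SetPush~\cite{setpush} & $\tilde O(\min\{d,\sqrt m\}/(\alpha^3c^2))$ & $\tilde O(n^{3/2})$ & $\tilde O(n^{5/2})$\\
BackMC~\cite{backmc} & $O(\min\{d,\sqrt m\}/(\alpha^2c^2))$ & $O(n^{3/2})$ & $O(n^2)$\\
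BackMC, as analyzed in~\cite{kwy} & $O(Q\min\{R,\sqrt m\})$ & $O(n^{3/2})$ & $O(n^{3/2})$\\
BiPPR~\cite{bippr} combined with~\cite{kwy} & $O((nQ\min\{R,\sqrt m\})^{1/2})$ & $O(n^{5/4})$ & $O(n^{5/4})$\\
\midrule
This paper & $T_1+T_2$ & $\Theta(n)$ & $\Theta(n)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:pre}

The graph $G=(V,E)$ is simple and undirected and has no isolated nodes. We write $N(v)$ for the neighbors of $v$, $d_v$ for its degree, and $\vol(S)=\sum_{v\in S}d_v$. Throughout, $\alpha,c\in(0,1/2]$, $\beta=1-\alpha$, $1\le d\le n$ and $2n\le m\le n^2$. The letter $C$ denotes a sufficiently large absolute constant.

\subsection{PageRank and Personalized PageRank}

An \emph{$\alpha$-walk} $v_0,v_1,\dots$ terminates at its current node with probability $\alpha$, and otherwise moves to a uniform neighbor. We write $\E_s$ for expectation when $v_0=s$. The Personalized PageRank $\pi_s(v)$ is the probability that the walk from $s$ terminates at $v$. That walk visits $v$ an expected $\pi_s(v)/\alpha$ times. The PageRank of $t$ is $\pi(t)=\frac1n\sum_s\pi_s(t)$. Reversibility gives
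\begin{equation}\label{eq:rev}
d_s\pi_s(v)=d_v\pi_v(s).
\end{equation}

\subsection{Problem Definition}

We use the standard graph access model, as in~\cite{backmc}. A query returns the degree of a node, the $i$-th neighbor of a node, or a uniformly random node (a \emph{jump}). The algorithm knows $n,m,d,\alpha,c$. Running times assume unit-cost arithmetic and dictionaries.

\begin{definition}
An algorithm \emph{estimates single-node PageRank} if, for every graph and target as above, its output satisfies $|\hat\pi(t)-\pi(t)|\le c\,\pi(t)$ with probability at least $9/10$.
\end{definition}

Taking a median of $O(\log(1/p_f))$ runs reduces the failure probability to $p_f$.

\section{Analysis of Existing Methods}\label{sec:related}

\subsection{Backward Sampling}
By~\eqref{eq:rev}, $\pi(t)=\frac{d_t}{n}\sum_v\pi_t(v)/d_v$. SetPush~\cite{setpush} estimates this sum by a randomized push, and BackMC~\cite{backmc} does so by independent walks from $t$. Neither uses jumps. Kwok, Wei and Yang~\cite{kwy} sharpen the analysis of BackMC through better lower bounds on $\pi(t)$. The term $QR$ in~\eqref{eq:T} is the bound of BackMC.

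\subsection{Local Push}
Local push~\cite{acl} reduces every residue to at most $\theta d_v$ in $O(1/(\alpha\theta))$ time and $O(1/\theta)$ queries. We use a form that leaves some residue on each pushed node, an idea from $\ell_1$-regularized PageRank~\cite{l1} and active-set methods~\cite{wy}. The dependence of its running time on $\alpha$ was recently improved in~\cite{cwy,lxyz}.

\subsection{The Bidirectional Method}
Lofgren, Banerjee and Goel~\cite{bippr} combine push with random walks, which gives the term $(nQR)^{1/2}$. Bressan, Peserico and Pretto~\cite{bpp} avoid expanding nodes of large degree.

The closest work is that of Bertram and Jensen~\cite{bj}. They split the neighbors of $t$ by degree, sample backward from the low ones and sample forward into the high ones. For constant $\alpha$ and $c$ this takes $O(\sqrt n)$ time, given sorted adjacency lists and adjacency tests. They also skip high-degree neighbors in a push, obtaining an exponent $2/3$ for average-case single-pair queries. We take the degree split from them. We apply it at every distance from $t$, which is what controls the dependence on $\alpha$, and we need no extra query types.

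\section{Algorithm}\label{sec:algorithm}

\subsection{Potentials}

For a vector $\sigma\ge0$ on $V$, define its \emph{potential}
\begin{equation}\label{eq:pot}
\phi_\sigma(v)=\sum_s\frac{\sigma(s)\pi_s(v)}{d_v}=\alpha\,\E_v\sum_i\frac{\sigma(v_i)}{d_{v_i}}.
\end{equation}
The two forms agree by~\eqref{eq:rev}. The first gives $\sum_vd_v\phi_\sigma(v)=\|\sigma\|_1$. Conditioning the second on one step gives
\begin{equation}\label{eq:lin}
d_v\phi_\sigma(v)=\alpha\sigma(v)+\beta\sum_{u\in N(v)}\phi_\sigma(u).
\end{equation}
Let $x$ be the potential of the all-ones vector. Then
\[
x(v)=\frac{n\pi(v)}{d_v}=\sum_u\frac{\pi_v(u)}{d_u}\le1.
\]
Our task is to estimate $\xi=x(t)$. We also put $X(\sigma)=\sum_v\phi_\sigma(v)=\sum_s\sigma(s)x(s)$.

\begin{lemma}\label{lem:degree}
For all $\sigma\ge0$ and $v\in V$, we have $d_v\phi_\sigma(v)\le\alpha\sigma(v)+X(\sigma)$.
\end{lemma}
\begin{proof}
The neighbors of $v$ are distinct, so the sum in~\eqref{eq:lin} is at most $X(\sigma)$.
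\end{proof}

The second bound below has an extra factor $\alpha$ in earlier analyses~\cite{setpush,kwy}.

\begin{lemma}\label{lem:xi}
We have $\xi\ge\alpha/d_t\ge1/R$ and $\xi\ge d_t/(6m)$.
\end{lemma}
\begin{proof}
The first bound follows from~\eqref{eq:lin}. For the second, let $P$ be the transition matrix of the simple random walk. By reversibility and Cauchy--Schwarz,
\[
P^{2j}(t,t)=d_t\sum_v\frac{P^j(t,v)^2}{d_v}\ge\frac{d_t}{2m}.
\]
Keeping only the odd $i$ in the sum below,
\[
\xi\ge\sum_{u\in N(t)}\frac{\pi_t(u)}{d_u}=\sum_{i\ge0}\alpha\beta^iP^{i+1}(t,t)\ge\frac{\beta}{1+\beta}\cdot\frac{d_t}{2m}\ge\frac{d_t}{6m}.\qedhere
\]
\end{proof}

\subsection{Key Idea of \alg}

Fix a threshold $\tau$. Call a node \emph{low} if its degree is at most $\tau$, and \emph{high} otherwise. We first move the mass of $t$ to a vector $\rho$ on its neighbors, with $X(\rho)\approx\xi-\alpha/d_t$. Two facts then complement each other.
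\begin{itemize}[leftmargin=*]
\item Walks from $\rho$ spend only $O(\tau\xi/\alpha)$ expected steps on low nodes. So it is cheap to advance the mass until it reaches a high node.
\item By Lemma~\ref{lem:degree}, the potential at a high node is $O(\xi/\tau)$. So the mass left there can be evaluated with $O(n/(\tau c^2))$ walks from uniform sources.
\end{itemize}
Advancing the mass by walks costs $O(\tau Q)$, and advancing it by pushes costs about $\tau^2$ queries. Balancing each against the forward cost $nQ/\tau$ gives $Q\sqrt n$ and $(nQ)^{2/3}$.

\subsection{The \alg\ Algorithm}

Algorithm~\ref{alg:main} has a seeding phase, a backward phase and a forward phase. The forward phase collects along the whole walk, like the complete-path estimator of~\cite{avr}.

\begin{algorithm}[t]
\caption{\alg}\label{alg:main}
\KwIn{target $t$, seed size $s_0\le d_t$, a backward routine, number of walks $n_r$}
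Choose a uniform $s_0$-subset of $N(t)$; set $\rho=\beta/s_0$ on it and $\rho=0$ elsewhere\;
$(g,r)\gets\textsc{Walk}(\rho,\tau,B)$ or $\textsc{Push}(\rho,w,\theta)$\;
\For{$k=1,\dots,n_r$}{
Run an $\alpha$-walk $v_0,v_1,\dots$ from a uniform node\;
$Z_k\gets n\alpha\sum_ir(v_i)/d_{v_i}$\;}
\Return $\hat\pi(t)=\frac{d_t}{n}\big(\frac{\alpha}{d_t}+g+\frac1{n_r}\sum_kZ_k\big)$\;
\end{algorithm}

\header{The Routine $\textsc{Walk}(\rho,\tau,B)$.}
Set $g=0$, and let $r$ be the restriction of $\rho$ to high nodes. Let $\mu$ be the mass of $\rho$ on low nodes, and return if $\mu=0$. A \emph{stopped walk} starts at a low node $v$ with probability $\rho(v)/\mu$. It runs as an $\alpha$-walk, but is halted on arrival at a high node.

First run pilot stopped walks, each to its end, until they have made at least $B$ visits to low nodes in total. Let $W$ be their number, and discard them. Then run $W$ fresh stopped walks, each of weight $\omega=\mu/W$. A walk that terminates at a low node $v$ adds $\omega/d_v$ to $g$. A walk halted at a high node $v$ adds $\omega$ to $r(v)$.

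\header{The Routine $\textsc{Push}(\rho,w,\theta)$.}
This routine takes weights $w(v)\in(0,\infty]$ and is always used with $s_0=d_t$. Start with $g=0$ and $r=\rho$. While some $v$ has $r(v)>2\theta w(v)$, push the amount $\delta=r(v)-\theta w(v)$ from it. That is, subtract $\delta$ from $r(v)$, add $\alpha\delta/d_v$ to $g$, and add $\beta\delta/d_v$ to $r(u)$ for each $u\in N(v)$. Query answers are stored, so each adjacency list is read at most once.

\section{Theoretical Analysis}\label{sec:analysis}

\subsection{Correctness}

\begin{lemma}[Seeding]\label{lem:seed}
If $s_0=d_t$, then $\alpha/d_t+X(\rho)=\xi$ and $\phi_\rho(v)\le\xi/d_v$ for all $v$. If $s_0=\min\{d_t,\lceil C\sqrt m/c\rceil\}$, then with probability $1-O(1/C)$,
\begin{equation}\label{eq:seed}
\Big|\frac\alpha{d_t}+X(\rho)-\xi\Big|\le\frac{c\xi}{3},\qquad X(\rho)\le2\xi,\qquad\phi_\rho(v)\le\frac{3\xi}{d_v}\ \text{ for all }v.
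\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:lin}, $\xi=\alpha/d_t+(\beta/d_t)\sum_{u\in N(t)}x(u)$. Together with Lemma~\ref{lem:degree}, this settles the case $s_0=d_t$.

Otherwise, $X(\rho)$ is the mean of $s_0$ numbers in $[0,1]$ drawn without replacement. Its expectation is $\xi-\alpha/d_t$, so its variance is at most $\xi/s_0$. Lemma~\ref{lem:xi} gives $s_0\xi\ge s_0^2/(6m)\ge C^2/(6c^2)$. Chebyshev's inequality now gives the first two claims. The third follows from Lemma~\ref{lem:degree} and $\alpha\rho(v)\le1/s_0\le\xi$.
\end{proof}

\begin{lemma}[Push]\label{lem:push}
The routine \textsc{Push} terminates. Let $S$ be the set of pushed nodes.
\begin{enumerate}[label=(\alph*)]
\item We have $g+X(r)=X(\rho)$, $\phi_r\le\phi_\rho$ and $\|r\|_1\le1$.
\item We have $r\le2\theta w$ everywhere and $r\ge\theta w$ on $S$.
\item The routine uses $O(d_t+\vol(S))$ queries. If $w(v)=d_v$ on $S$, it runs in time $O\big(d_t+\frac1{\alpha\theta}\sum_{v\in S}d_v\phi_\rho(v)\big)$.
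\item If $w=\infty$ on high nodes, then for every $v$,
\[
\phi_r(v)\le\frac\xi\tau+2\theta\alpha\,\E_v{\sum_i}'\frac{w(v_i)}{d_{v_i}},
\]
where the primed sum stops just before the first high node.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_v$ be the indicator vector of $v$. Conditioning on one step gives $\phi_{e_v}=\frac\alpha{d_v}e_v+\frac\beta{d_v}\sum_{u\in N(v)}\phi_{e_u}$. Hence $\phi_\rho=p+\phi_r$ holds throughout, where a push from $v$ adds $\alpha\delta/d_v$ to $p(v)$, and $g=\sum_vp(v)$. A push also decreases $\|r\|_1$. This proves (a).

A push leaves $\theta w(v)$ on $v$, and pushes from other nodes only increase $r(v)$. This proves (b).

Since $\delta>\theta w(v)$ and $p\le\phi_\rho$, node $v$ is pushed at most $d_v\phi_\rho(v)/(\alpha\theta w(v))$ times. This proves termination and (c).

For (d), split the last sum in~\eqref{eq:pot} at the first high node $h$. The part before $h$ is bounded using (b). The rest has conditional expectation $\phi_r(h)\le\phi_\rho(h)\le\xi/\tau$.
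\end{proof}

\subsection{Variance Analysis}

\begin{lemma}[Forward Phase]\label{lem:forward}
Given $r$, each $Z_k$ has mean $X(r)$, and
\[
\E[Z_k^2]\le2n\sum_vr(v)x(v)\phi_r(v)\le2n\|\phi_r\|_\infty X(r).
\]
\end{lemma}
\begin{proof}
Write $a_i=n\alpha r(v_i)/d_{v_i}$. By~\eqref{eq:pot}, given the walk up to $v_i$, the sum $\sum_{j\ge i}a_j$ has expectation $n\phi_r(v_i)$. Taking $i=0$ gives the mean. Next, $Z_k^2\le2\sum_ia_i\sum_{j\ge i}a_j$, and the walk visits $v$ an expected $\pi(v)/\alpha$ times. Therefore
\[
\E[Z_k^2]\le2\sum_v\frac{\pi(v)}\alpha\cdot\frac{n\alpha r(v)}{d_v}\cdot n\phi_r(v)=2n\sum_vr(v)x(v)\phi_r(v).\qedhere
\]
\end{proof}

\begin{lemma}[Walk]\label{lem:walk}
Let $\tau\ge1$ and $s_0=\min\{d_t,\lceil C\sqrt m/c\rceil\}$. Use \textsc{Walk} with $B=C^2\tau Q$, and take $n_r=\lceil Cn/(\tau c^2)\rceil$. Then Algorithm~\ref{alg:main} has relative error at most $c$ with probability $1-O(1/C)$. Its expected time is $O(T_1+\tau Q+nQ/\tau)$.
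\end{lemma}
\begin{proof}
Let $\lambda$ be the expected number of visits of a stopped walk to low nodes. The pilot makes at most $B+1/\alpha$ visits in expectation. By Wald's identity this expectation equals $\lambda\E[W]$, which is also the expected number of visits of the fresh walks. The time bound follows.

Condition on a seed satisfying~\eqref{eq:seed}. Halting a walk only removes visits, so
\[
\mu\lambda\le\frac1\alpha\sum_{v\text{ low}}d_v\phi_\rho(v)\le\frac{2\tau\xi}\alpha .
\]
Apply Markov's inequality to the first $\lfloor B/(C\lambda)\rfloor$ pilot walks. It shows that $W\ge B/(C\lambda)$ with probability at least $1-1/C$. Condition on such a $W$. Then $\omega\le C\mu\lambda/B\le2c^2\xi/C$. (If $\mu=0$, take $\omega=0$.)

Each fresh walk adds $\omega/d_v$ or $\omega x(v)$ to $g+X(r)$, which is a number in $[0,\omega]$. By the Markov property, $\E[g+X(r)]=X(\rho)$. By independence,
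\[
\Var[g+X(r)]\le\omega X(\rho)\le4c^2\xi^2/C.
\]

Let $\sigma=\E[r]$. It is supported on high nodes. Since $\sigma$ records where the mass of $\rho$ first meets a high node, $\phi_\sigma\le\phi_\rho$. The numbers of walks halted at the various nodes are multinomial, so
\[
\E[r(u)r(v)]\le\sigma(u)\sigma(v)+\omega\sigma(v)\mathbf 1[u=v].
\]
For high $v$ we have $\phi_\sigma(v)\le3\xi/\tau$ and $\phi_{e_v}(v)\le1/\tau$. Hence
\[
\E\sum_vr(v)x(v)\phi_r(v)\le\sum_v\sigma(v)x(v)\big(\phi_\sigma(v)+\omega\phi_{e_v}(v)\big)\le2\xi\cdot\frac{4\xi}\tau.
\]
By Lemma~\ref{lem:forward}, the average of the $Z_k$ differs from $X(r)$ by at most $16c^2\xi^2/C$ in mean square. By Chebyshev's inequality, the backward and forward errors each exceed $c\xi/3$ with probability $O(1/C)$.
\end{proof}

\subsection{Query and Time Cost}

For small $\alpha$, the weights $w(v)=d_v$ make \textsc{Push} read many nodes whose mass would soon reach a high node anyway. The next lemma supplies better weights. Its proof is in Appendix~\ref{sec:appendix}.

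\begin{lemma}[Weights]\label{lem:weights}
Let $\alpha\ge n^{-2}$ and $\tau\ge1$. There is a random weight function $w$, infinite on high nodes, that can be evaluated at any adaptively chosen nodes with $O(n\log n/(\alpha\tau)+n\log^2n)$ expected queries in total. With probability at least $0.99$, every low node $v$ satisfies
\[
w(v)x(v)\ge\frac{d_v}{8\tau}\qquad\text{and}\qquad\alpha\,\E_v{\sum_i}'\frac{w(v_i)}{d_{v_i}}=O(\log n).
\]
\end{lemma}

\begin{theorem}\label{thm:upper}
Single-node PageRank can be estimated with $O(T_1+T_2^+)$ expected queries, where $T_2^+$ is $T_2$ with the term $(nQ)^{2/3}$ multiplied by $\min\{\alpha^{-1/3},\log^2n\}$.

If $T_2<n$, the expected time is $O(T_1+T_2)$ for every $\alpha$. If $\alpha$ is constant, the same time bound holds with the term $m$ replaced by $m\log(n/c)$.
\end{theorem}
\begin{proof}
We treat each term of $T_2$ in turn. The algorithm uses the option with the smallest bound.

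\header{The term $m$.} Read the component of $t$ and solve~\eqref{eq:lin}. For constant $\alpha$, $O(\log(n/c))$ power iterations suffice, since $\xi\ge\alpha/n$.

\header{The term $QR$.} This is BackMC. If $v$ is the last node of an $\alpha$-walk from $t$, then $1/d_v$ has mean $\xi\ge1/R$ and variance at most $\xi$. So $O(R/c^2)$ walks suffice.

\header{The term $Q\sqrt n$.} Apply Lemma~\ref{lem:walk} with $\tau=\sqrt n$.

\header{The terms $(nQR)^{1/2}$ and $(n^2QR^2)^{1/3}$.} Let $B$ be the term in question, and note that $B\ge\max\{d_t,1/\alpha\}$. Use \textsc{Push} with $w(v)=d_v$ and $\theta=1/B$. By Lemma~\ref{lem:push}, $\theta\vol(S)\le\|r\|_1\le1$, so the push takes $O(B)$ queries and $O(B/\alpha)$ time.

By~\eqref{eq:pot}, $\phi_r\le2\theta$, and hence $X(r)\le\min\{\xi,2n\theta\}$. Put $a=nR/B\ge n\theta/\xi$. Lemma~\ref{lem:forward} gives $\E[Z_k^2]\le8\xi^2\min\{a,a^2\}$. The forward phase therefore costs $O(1/\alpha+Q\min\{a,a^2\})$. This is $O(B)$, because $Qa=B$ for the first term and $Qa^2=B$ for the second.

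\header{The term $(nQ)^{2/3}$.} We may assume $Q>\sqrt n$, since otherwise $Q\sqrt n\le(nQ)^{2/3}$. Then $d_t\le n\le(nQ)^{2/3}$. We may also assume $\alpha\ge n^{-2}$, since otherwise $m\le(nQ)^{2/3}$.

For the factor $\alpha^{-1/3}$, let $\tau=(n/c^2)^{1/3}$. First apply Lemma~\ref{lem:walk} with error $1/2$ and threshold $\sqrt n$. In $O(n+\sqrt n/\alpha)$ time it gives an estimate $\tilde\xi\in[\xi/2,3\xi/2]$. Then use \textsc{Push} with $\theta=\tilde\xi/\tau$, with $w(v)=d_v$ on low nodes and $w=\infty$ on high nodes.

Since $\sum_{v\text{ low}}d_v\phi_\rho(v)\le\tau\xi$, the push takes $O(d_t+\tau^2/\alpha)$ time. We abort if it takes longer, which can happen only if $\tilde\xi$ is wrong. Lemma~\ref{lem:push}(d) gives $\phi_r\le\xi/\tau+2\theta\le4\xi/\tau$. So $O(n/(\tau c^2))=O(\tau^2)$ forward walks suffice. The total time is $O(n+\tau^2/\alpha)=O((nQ)^{2/3}\alpha^{-1/3})$.

For the factor $\log^2n$, let $\tau=(nQ)^{1/3}$ and take the weights of Lemma~\ref{lem:weights}. They cost $O(\tau^2\log^2n)$ queries, because $n\le\tau^2$ and $n/(\alpha\tau)\le\tau^2$. When the weights satisfy that lemma, Lemma~\ref{lem:push} gives, for any $\theta$,
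\[
\frac{\theta\vol(S)}{8\tau}\le\sum_{v\in S}\theta w(v)x(v)\le X(r)\le\xi .
\]
Run \textsc{Push} from $\rho$ for $\theta=1,\frac12,\frac14,\dots$ while $\theta\ge\alpha/(2n\tau)$. Stop when the sum of $\vol(S)$ over the runs would exceed $32\tau^2$, and keep the last completed run.

The runs with $\theta>\xi/(2\tau)$ fit in this budget, so the kept run has $\theta\le\xi/\tau$. By Lemma~\ref{lem:push}(d), it satisfies $\phi_r=O(\xi\log n/\tau)$. The forward phase then needs $O(nQ\log n/\tau)=O(\tau^2\log n)$ queries.

\medskip
Finally, every term of $T_2$ is at least $\min\{n,Q\sqrt n,QR\}$. So $T_2<n$ implies $T_2=\min\{Q\sqrt n,QR\}$, and both of these options come with time bounds for every $\alpha$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $T_1+T_2$ exceeds an absolute constant, then every algorithm that estimates single-node PageRank makes $\Omega(T_1+T_2)$ expected queries on some input.
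\end{theorem}

We hide degree-preserving edge switches between a dense component containing $t$ and a sparser component. Such switches also underlie the lower bounds for constant parameters in~\cite{bjtwy,bj}. Here we need to measure the effect of a switch for every $\alpha$.

It suffices to construct graphs with $O(n)$ nodes and $O(m)$ edges, assuming only $n\le m\le n^2$. Indeed, shrinking $n,m,d$ by constant factors changes~\eqref{eq:T} by a constant factor. We can then add a disjoint path to reach exactly $n$ nodes, which does not change $\xi$.

\subsection{Switching Families}

Let $G_\emptyset$ have two components, $\mathcal A\ni t$ and $\mathcal B$. The $i$-th \emph{pair} consists of an edge $u_iu_i'$ of $\mathcal A$ and an edge $w_iw_i'$ of $\mathcal B$. \emph{Switching} it replaces these edges by $u_iw_i$ and $u_i'w_i'$, in the same positions of the adjacency lists. We require all old and new edges of all pairs to be distinct. Their endpoints are called \emph{ports}.

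Let $G_Z$ be the graph in which the set $Z$ of pairs is switched. It is simple, and its degrees do not depend on $Z$. Write $x_Z$, $\xi_Z$ and $\psi_Z$ for $x$, $\xi$ and $\phi_{e_t}$ in $G_Z$. Put $\zeta=1/100$.

\begin{definition}
The family is \emph{$(\Phi,\Delta,k^*)$-good} if the following hold in $G_\emptyset$.
\begin{enumerate}[label=(\roman*)]
\item If $|Z|\le k^*$, an $\alpha$-walk from any port traverses an edge of a pair in $Z$ with probability at most $\zeta$.
\item We have $\psi_\emptyset\le\Phi$ on the ports of $\mathcal A$, and $\psi_\emptyset(u_i)=\Phi$ for every $i$.
\item We have $x_\emptyset\le\zeta/\Delta$ on the ports of $\mathcal A$, and $1/(2\Delta)\le x_\emptyset\le1/\Delta$ on the ports of $\mathcal B$.
\end{enumerate}
For a good family we put $\eta=\Phi/(\alpha\Delta)$.
\end{definition}

\begin{lemma}\label{lem:switch}
In a good family, if $|Z|\le k^*$ and $i\in Z$, then
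\[
\xi_Z\le\xi_\emptyset+4|Z|\eta\qquad\text{and}\qquad\xi_Z-\xi_{Z\setminus\{i\}}\ge\eta/5.
\]
\end{lemma}
\begin{proof}
Run walks in $G_\emptyset$ and $G_Z$ from the same node, using the same coins and list positions. They agree until a changed entry is used. At that moment the first walk moves to a port on the starting side, and the second to a port on the other side.

Both $x(v)$ and $\psi(v)=\pi_v(t)/d_t$ are expectations of a nonnegative function of the last node of the walk from $v$. So, for $f\in\{x,\psi\}$ and every port $v$, condition (i) gives
\[
f_\emptyset(v)-\zeta\max_{\text{ports on the side of }v}f_\emptyset\ \le\ f_Z(v)\ \le\ f_\emptyset(v)+\zeta\max_{\text{ports on the other side}}f_Z .
\]
Combine these inequalities for the two sides, using (ii), (iii) and $\psi_\emptyset=0$ on $\mathcal B$. For every $|Z|\le k^*$ we get
\[
\begin{array}{lll}
\text{on ports of }\mathcal A: & \psi_Z\le2\Phi,\quad\psi_Z(u_i)\ge(1-\zeta)\Phi, & x_Z\le3\zeta/\Delta;\\[2pt]
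\text{on ports of }\mathcal B: & \psi_Z\le2\zeta\Phi, & (\frac12-\zeta)/\Delta\le x_Z\le2/\Delta.
\end{array}
\]
The walk from $t$ in $G_\emptyset$ uses a given list entry of a port $u$ an expected $\beta\psi_\emptyset(u)/\alpha\le\Phi/\alpha$ times. There are $2|Z|$ changed entries in $\mathcal A$. The coupling therefore gives $\xi_Z\le\xi_\emptyset+(2|Z|\Phi/\alpha)(2/\Delta)$, which is the first claim.

Let $\mathbf M$ and $\mathbf M'$ be the matrices $\mathbf D-\beta\mathbf A$ of $G_{Z\setminus\{i\}}$ and $G_Z$, where $\mathbf D$ and $\mathbf A$ are the degree and adjacency matrices. Put $\psi=\psi_{Z\setminus\{i\}}$ and $x=x_Z$. By~\eqref{eq:lin}, $\mathbf M\psi=\alpha e_t$ and $\mathbf M'x=\alpha\mathbf 1$. Dropping the index $i$ from the ports,
\begin{align*}
\xi_Z-\xi_{Z\setminus\{i\}}&=\tfrac1\alpha\,x^\top(\mathbf M-\mathbf M')\psi\\
&=\tfrac\beta\alpha\Big[\big(x(w)-x(u')\big)\big(\psi(u)-\psi(w')\big)+\big(x(w')-x(u)\big)\big(\psi(u')-\psi(w)\big)\Big].
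\end{align*}
Both differences of $x$ lie in $[0.46/\Delta,\,2/\Delta]$. The two differences of $\psi$ are at least $0.97\Phi$ and $-0.02\Phi$. So the bracket is at least $0.4\Phi/\Delta$, and $\beta\ge1/2$ gives the second claim.
\end{proof}

The next proof uses the chain argument from the Littlewood--Offord problem~\cite{erdos}.

\begin{lemma}\label{lem:count}
There is an absolute constant $\gamma>0$ with the following property. Let $M,b$ be positive integers with $\alpha M\ge1$, and put $\kappa=\min\{1/c^2,\alpha M\}$. Suppose that a good family has at least $Mb$ pairs, that $k^*\ge\alpha Mb$, and that
\begin{equation}\label{eq:cond}
c\,\xi_\emptyset\le\gamma\,b\eta\sqrt\kappa.
\end{equation}
Then estimating $\pi(t)$ on the family takes $\Omega(M)$ expected queries.
\end{lemma}
\begin{proof}
Let each of $M$ bits switch its own group of $b$ pairs. A query reveals at most one bit. Put $\e_0=40000^{-2}$ and $\kappa_0=400/\e_0$, and take $\gamma=\min\{\sqrt{\e_0}/100,\ 1/(25\sqrt{\kappa_0})\}$.

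Suppose first that $\kappa<\kappa_0$. By Lemma~\ref{lem:switch} and~\eqref{eq:cond}, setting any one bit raises $\xi$ from $\xi_\emptyset$ to at least $(1+5c)\xi_\emptyset$. Since $(1-c)(1+5c)>1+c$, no output is correct for both graphs. So on $G_\emptyset$ the algorithm must read each bit with probability at least $4/5$.

Now suppose $\kappa\ge\kappa_0$. Put $k=\e_0\kappa\ge400$, and set each bit independently with probability $q=k/M$. Call an input \emph{light} if at most $100k$ bits are set. This has probability at least $0.99$. Lemma~\ref{lem:switch} applies to light inputs, since $100k\le\alpha M$. On them, $\xi\le F:=\xi_\emptyset+400kb\eta$.

Suppose an algorithm makes at most $M/20$ expected queries on every input. Cutting it off after $M/2$ queries leaves a success probability of at least $0.8$. Fix its coins, and let it read exactly $\lfloor M/2\rfloor$ distinct bits.

Condition on the answers. The $M'\ge M/2$ unread bits can be generated by ordering them at random and setting the first $j$, where $j$ is an independent $\mathrm{Bin}(M',q)$ variable. Fix the order. While the input is light, each increase of $j$ raises $\xi$ by at least $b\eta/5$. Hence the output is correct for at most $1+10cF/(b\eta)$ light values of $j$. Each value has probability at most $(M'q(1-q))^{-1/2}\le2/\sqrt k$. The success probability is therefore at most
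\[
0.01+\frac2{\sqrt k}+\frac{20c\,\xi_\emptyset}{b\eta\sqrt k}+8000c\sqrt k\le0.01+0.1+0.2+0.2<0.8,
\]
a contradiction.
\end{proof}

\subsection{The Hard Instances}

For even $h\ge200j$, the \emph{block} $H(j,h)$ has $h$ \emph{leaves}, which carry a $j$-regular graph, and $199j$ \emph{hubs}, each adjacent to all leaves. Leaves have degree $200j$ and hubs have degree $h$. We use two properties.

\begin{enumerate}[label=(B\arabic*)]
\item A walk from a leaf traverses one of $k$ given leaf--leaf edges with probability at most $\frac1{200}+\frac{2k}{200jh\alpha}$. Indeed, its first move follows a leaf--leaf edge with probability at most $1/200$. If it moves to a hub instead, then at each later time it is equally likely to be at any leaf. This remains true if a further node is attached to some hubs.
\item In an isolated block, $\frac1{400j}\le x\le\frac1{200j}$ on the leaves. Indeed, all degrees are at least $200j$. Also, each hub visit follows a leaf visit, so a walk from a leaf terminates at a leaf with probability at least $1/2$.
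\end{enumerate}

\begin{lemma}\label{lem:family}
Let $Y,\nu$ be integers with $400\sqrt Y\le\nu\le Y$, and put $\varrho=\min\{R,\sqrt Y\}$. There is a good family with $Y$ pairs such that
\[
d_t\le d,\qquad k^*=\alpha Y,\qquad\xi_\emptyset\le2/\varrho,\qquad\eta=\Omega\big(\nu/(\alpha Y^2)\big).
\]
Its graphs have between $8\nu$ and $O(\nu)$ nodes, and volume at most $C_1Y$ for an absolute constant $C_1$. Switching one pair gives a connected graph of diameter at most $5$.
\end{lemma}
\begin{proof}
Put $j=\lceil\sqrt Y\rceil$, $s=200j$ and $j'=\lceil Y/\nu\rceil$. Let $\mathcal A$ be $H(j,s)$, with $t$ attached to $\min\{d,199j\}$ hubs. Let $\mathcal B=H(j',8\nu)$. Then $\Delta=200j'\le400Y/\nu\le s/200$. The size bounds are immediate.

We pair leaf--leaf edges greedily. The block $\mathcal A$ has at least $100Y$ such edges, and $\mathcal B$ has $4\nu j'\ge4Y$. Take an unused edge $uu'$ of $\mathcal A$. Fewer than $2j$ leaves of $\mathcal B$ are joined to $u$ or $u'$ by new edges of earlier pairs. These leaves touch at most $2jj'\le2\nu j'$ leaf--leaf edges, which is half of the total. Fewer than a quarter are already used. So a suitable edge remains until $Y$ pairs have been formed. The claim about the diameter holds because switching keeps all hub edges.

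Condition (i) follows from (B1). By the symmetry used in (B1), $\psi_\emptyset$ has the same value $\Phi$ on all leaves of $\mathcal A$, which gives (ii).

To estimate $\Phi$, let $p_\ell,p_h,p_t$ be the probabilities that the walk from $t$ terminates at a leaf, at a hub, and at $t$. Then $p_\ell\ge\beta\frac s{s+1}p_h\ge p_h/3$ and $p_t\le\alpha+p_h/(s+1)\le\alpha+p_\ell$. The three sum to $1$, so $p_\ell\ge1/10$. Hence $\Phi=p_\ell/s^2\in[1/(10s^2),1/s^2]$, which gives the bound on $\eta$.

All nodes of $\mathcal A$ other than $t$ have degree at least $s$. So $x_\emptyset\le1/s+\Phi\le2/s\le\zeta/\Delta$ on the leaves of $\mathcal A$. With (B2), this gives (iii). For the same reason $\sum_{v\ne t}\psi_\emptyset(v)\le1/s$. Equation~\eqref{eq:lin} at $t$ then gives
\[
\xi_\emptyset\le\frac\alpha{d_t}+\frac2s\le\frac1R+\frac3s\le\frac2\varrho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
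Let $C'$ be a large constant. It suffices to prove $\Omega(T_2)$ when $T_2\ge C'$, and $\Omega(T_1)$ when $T_1\ge C'T_2$. In the first case $n$ is large, and we put $M=\lfloor\e T_2\rfloor$ for a small absolute constant $\e$.

\header{The bound $T_2$ when $\alpha M\ge1$.}
Apply Lemma~\ref{lem:family} with $Y=\max\{M,n\}\le m$ and $\nu=n$. This is allowed because $M\le\e n^2$. Put $b=\lfloor Y/M\rfloor$, so that $b\eta=\Omega(n/(\alpha MY))$. Then
\[
\frac{c\,\xi_\emptyset}{b\eta\sqrt\kappa}=O\bigg(\frac{MY}{n\varrho Q}+\Big(\frac{MY^2}{n^2\varrho^2Q}\Big)^{1/2}\bigg).
\]
Both fractions on the right are at most $\e$:
\begin{itemize}[leftmargin=*]
\item If $Y=n$, this follows from $M\le\e Q\min\{R,\sqrt n\}=\e Q\varrho$ and $\varrho\ge1$.
\item If $Y=M$ and $\varrho=R$, it follows from $M\le\e(nQR)^{1/2}$ and $M\le\e(n^2QR^2)^{1/3}$.
\item If $Y=M$ and $\varrho=\sqrt M$, it follows from $M\le\e(nQ)^{2/3}$ and $M\le n^2$.
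\end{itemize}
So~\eqref{eq:cond} holds for small $\e$, and Lemma~\ref{lem:count} gives $\Omega(M)$.

\header{The bound $T_2$ when $\alpha M<1$.}
Apply Lemma~\ref{lem:family} with $Y=\lfloor M/(20C_1)\rfloor$ and $\nu=\lceil\max\{400,2C_1\}\sqrt Y\rceil=O(n)$. Since $R>M$, we have $\xi_\emptyset\le2/\sqrt Y$.

Now switch one pair, and let $\psi=\phi_{e_t}$. Sum~\eqref{eq:lin} over any superlevel set $S$ of $\psi$. This gives
\[
\beta\sum_{u\in S,\ v\in N(u)\setminus S}\big(\psi(u)-\psi(v)\big)\le\alpha,
\]
with every term nonnegative. So $\psi$ changes by at most $2\alpha$ along each edge.

Since $\sum_vd_v\psi(v)=1$, some node has $\psi\ge1/(C_1Y)$. By the diameter bound, every node has $\psi\ge1/(C_1Y)-10\alpha\ge1/(2C_1Y)$. Hence
\[
\xi\ge\frac{8\nu}{2C_1Y}\ge\frac8{\sqrt Y}\ge4\xi_\emptyset.
\]
No output is correct for both graphs. So on $G_\emptyset$ the algorithm must query each of the $Y=\Omega(T_2)$ pairs with probability at least $4/5$.

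\header{The bound $T_1$.}
Every term of $T_2$ is at least $\min\{n,Q\}$. Since $T_2<T_1\le n$, we get $T_2\ge Q$. Thus $D=\lfloor T_1\rfloor\ge C'Q/2$.

Put $s=\min\{D,\lceil20000m/D\rceil\}\ge20000$. Let $\mathcal A$ be the complete bipartite graph $K_{s,D}$, with $t$ on the side of size $s$. Let $\mathcal B=H(1,2D)$, so $\Delta=200$. Pair $\lfloor D/200\rfloor$ edges at $t$ with distinct leaf--leaf edges of $\mathcal B$, taking $u_i=t$. The graphs have $O(n)$ nodes and $O(m)$ edges, and $d_t=D\le d$.

This family is good with $k^*=\alpha D$:
\begin{itemize}[leftmargin=*]
\item From a port of $\mathcal A$, the first move uses an edge of a pair with probability at most $1/200$. Each later move uses a uniform edge of $\mathcal A$, and these moves add at most $k^*/(\alpha sD)=1/s$. With (B1), this gives (i).
\item By~\eqref{eq:lin}, $\psi_\emptyset$ attains its maximum at $t$, and $\Phi=\psi_\emptyset(t)\ge\alpha/D$. This gives (ii) and $\eta\ge1/(200D)$.
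\item On $\mathcal A$ we have $x_\emptyset\le1/s\le\zeta/\Delta$. With (B2), this gives (iii).
\end{itemize}
Take $b=\lceil200/\gamma\rceil$ and $M=\lfloor D/(200b)\rfloor$. For large $C'$ we have $M\ge Q$, so $\kappa=1/c^2$. Since $c^2D^2\le m$,
\[
c^2\xi_\emptyset\le c^2\max\{1/D,\,D/m\}\le1/D\le\gamma b\eta .
\]
This is~\eqref{eq:cond}, so Lemma~\ref{lem:count} gives $\Omega(M)=\Omega(T_1)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the query complexity of single-node PageRank on undirected graphs in terms of $n$, $m$, the degree bound on the target, the relative error and the teleport probability. For constant $\alpha$ the bounds match up to constants at every accuracy.

Two questions remain for $\alpha=o(1)$. The first is whether the factor $\log^2n$ on the term $(nQ)^{2/3}$ can be removed. The second concerns $T_2\ge n$, where we prove near-optimality for queries but not for running time. The faster local solvers of~\cite{cwy,lxyz} may help there. We also do not address the optimal dependence on the minimum degree or on the failure probability.

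\appendix
\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:weights}}

For a low node $v$, run an $\alpha$-walk from $v$ and halt it on arrival at a high node. Call $\Lambda_v=\sum_i'1/d_{v_i}$ its \emph{load}. Then $\Lambda_v\ge1/\tau$, and $x(v)\ge\alpha\E[\Lambda_v]$ by~\eqref{eq:pot}.

Put $J=\lceil\log_2(1/\alpha)\rceil=O(\log n)$ and $\lambda_j=2^j/\tau$ for $0\le j\le J$. Thus $1/(\alpha\tau)\le\lambda_J\le2/(\alpha\tau)$.

\header{The Weights.}
Take $K=\lceil C\log n\rceil$ independent samples of $\Lambda_v$, abandoning a walk as soon as its load exceeds $\lambda_J$. The \emph{level} of $v$ is the least $j\le J$ such that at least half of the samples are at most $\lambda_j$. If there is no such $j$, call $v$ \emph{slow}. Define
\[
w(v)=\frac1{\alpha\lambda_j}\ \text{ if $v$ has level $j$},\qquad w(v)=d_v\ \text{ if $v$ is slow}.
\]
By Hoeffding's inequality and a union bound, with probability at least $0.99$ the empirical frequency of $\{\Lambda_v\le\lambda_j\}$ is within $1/4$ of its probability for all $v$ and $j$. This needs no independence between different nodes. We assume this event when proving the two inequalities.

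\header{The First Inequality.}
If $v$ has level $j\ge1$, then $\Pr[\Lambda_v>\lambda_{j-1}]\ge1/4$, so $\E[\Lambda_v]\ge\lambda_j/8$. The same bound is trivial for $j=0$. Hence $w(v)x(v)\ge1/8\ge d_v/(8\tau)$.

If $v$ is slow, then $\E[\Lambda_v]\ge\lambda_J/4$, so $w(v)x(v)\ge d_v/(4\tau)$.

\header{The Second Inequality.}
Fix $j$. Let $F_j$ be the maximum, over all starting nodes, of the expected load that the halted walk collects at nodes of level $j$. It is finite, and by the Markov property it is attained at a node of level $j$, if there is one.

Every node $u$ of level $j$ has $\Pr[\Lambda_u\le\lambda_j]\ge1/4$, and in particular $1/d_u\le\lambda_j$. Follow the walk from such a node until it ends or its total load exceeds $\lambda_j$. In this period it collects at most $2\lambda_j$ at level $j$, and it ends with probability at least $1/4$. So $F_j\le2\lambda_j+\frac34F_j$, which gives $F_j\le8\lambda_j$.

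The walk makes at most $1/\alpha$ expected visits to slow nodes. Therefore
\[
\alpha\,\E_v{\sum_i}'\frac{w(v_i)}{d_{v_i}}\le1+\sum_{j=0}^J\frac{F_j}{\lambda_j}\le1+8(J+1)=O(\log n).
\]

\header{The Number of Queries.}
We share randomness between starting nodes, using stacks as in~\cite{wilson}. For each $k\le K$ and each node $u$, fix a stack of independent moves. Each entry says ``terminate'' with probability $\alpha$, and otherwise names a uniform neighbor of $u$.

For every $v$, the $k$-th sample of $\Lambda_v$ uses the $i$-th entry of stack $(k,u)$ on its $i$-th visit to $u$. For fixed $v$, the $K$ samples are then independent and have the right distribution. Entries are revealed only when needed, at $O(1)$ queries each.

Fix $k$ and $u$, and let $I_v$ be the number of moves into $u$ made by the $k$-th walk from $v$. The graph is simple, so a move from $a$ enters $u$ with conditional probability at most $1/d_a$. Such a move multiplies the conditional expectation of $2^{\text{count}}$ by at most $1+1/d_a\le e^{1/d_a}$. The walk moves only while its load is at most $\lambda_J$, so $\E[2^{I_v}]\le e^{\lambda_J}$. By Jensen's inequality,
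\[
\E\max_vI_v\le\log_2\big(ne^{\lambda_J}\big)=O(\lambda_J+\log n).
\]
At most $1+\max_vI_v$ entries of stack $(k,u)$ are ever revealed, whichever weights are requested. Summing over the $nK$ stacks gives $O(n\log n/(\alpha\tau)+n\log^2n)$ expected queries. \qed

\end{document}
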